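\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix,curve]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\BG}{\mathbf{B}G}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Act}{G\mathrm{Action}(\mathbf{H})}
\newcommand{\Bund}{G\mathrm{Bund}}

\title{Principal $\infty$-bundles -- Classification by d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nikolaus, Schreiber and Stevenson proved that, in any $\infty$-topos, the
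$G$-principal $\infty$-bundles over an object $X$ are classified by the maps
$X \to \BG$. We give a short proof directly from two of the $\infty$-Giraud
axioms. Pulling back an action groupoid along the base point of $\BG$ shifts it
by one simplicial degree, and the colimit of a shifted simplicial object is the
original object of vertices. This computes the fiber of $P/\!/G \to \BG$ to be
$P$, and the classification follows. The argument uses neither trivializing
covers nor descent, and it needs effectivity only for $G$ itself. Effectivity of
actions, principality and local triviality come out as corollaries.
\end{abstract}

\tableofcontents

\section{Overview}
\label{Overview}

Principal bundles for a group $G$ are classically obtained by pulling back one
universal bundle. Nikolaus, Schreiber and Stevenson \cite{NSS} extended this to
an arbitrary $\infty$-group $G$ in an arbitrary $\infty$-topos $\HH$. In their
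theory a principal $\infty$-bundle over $X$ is a $G$-action with homotopy
quotient $X$, and the universal bundle is the base point
$\pt : * \to \BG$. Their main result, Theorem 3.17 of \cite{NSS}, is a natural
equivalence of $\infty$-groupoids
\[
  \Bund(X) \;\simeq\; \HH(X,\BG)
\]
under which a cocycle $X \to \BG$ corresponds to its homotopy fiber. We reprove
it as Theorem \ref{Classification} below.

The difficulty lies in showing that, for every action, $P$ is the fiber of
$P/\!/G \to \BG$. There are two established ways to do this.

The first is \emph{local}. In \cite{NSS} one uses the effectivity of the action
groupoid to show that the shear map $P \times G \to P \times_X P$ is an
equivalence. One deduces that the bundle is trivial over a cover, and reassembles
it from the \v{C}ech nerve of that cover (Propositions 3.7, 3.12 and 3.13 there).
The last step can be shortened by testing the map $P \to X \times_{\BG} *$ after
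pullback along $P \to X$, using that pullback along an effective epimorphism
detects equivalences (Lemma 3.15 there). This is the shortest earlier argument
from the axioms that we know.

The second is to quote \emph{descent}, Theorem 6.1.3.9 of \cite{Lurie}. Applied to
the simplicial object defining $G$, it says that $G$-actions are equivalent to
objects over $\BG$. This equivalence is recorded in Theorem 13.1.33 of \cite{ADH},
Proposition 3.2.76 of \cite{SS} and Corollary 3.20 of \cite{BF}. The deduction
from descent is brief because the theorem quoted contains the one to be proved.
To get from the Giraud axioms to descent, \cite{Lurie} presents $\HH$ as a left
exact localization of a presheaf $\infty$-category and reduces to the case of
spaces.

Here we \emph{compute} the fiber instead. Let $P_\bullet$ be the action groupoid
and let $\Dec P_\bullet = P_{\bullet+1}$ be its shift, or \emph{d\'ecalage}. The
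mechanism of the proof is the passage
\[
  \raisebox{20pt}{\xymatrix{
    P_{\bullet+1} \ar[r] \ar[d] & {*} \ar[d]^{\pt} \\
    P_\bullet \ar[r] & \BG
  }}
  \qquad \stackrel{\varinjlim}{\longmapsto} \qquad
  \raisebox{20pt}{\xymatrix{
    P \ar[r] \ar[d] & {*} \ar[d]^{\pt} \\
    P/\!/G \ar[r] & \BG
  }}
\]
The left square is a pullback since $P_{n+1} \simeq P_n \times G$ and
$G \simeq \Omega \BG$. Its right column is constant, so it remains a pullback
after taking colimits.

Compared with the local argument, even in its shortened form, this removes the
cover, the shear map, the lemma on detecting equivalences and the appeal to
effectivity of $P_\bullet$. In their place stands one elementary fact about the
category $\Delta$, Lemma \ref{Shift}, which we prove. The morphisms and higher
homotopies of bundles need no separate treatment.

The ingredients are classical. D\'ecalage is due to Illusie \cite{Illusie}. For
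topological groups the shifted action groupoid is the bar construction
$B(P,G,G) \simeq P$ of May \cite{May}. The closest arguments are Segal's proof
of the delooping theorem (Proposition 1.5 of \cite{Segal}) and Lurie's proof
that groupoid objects are effective (Proposition 6.1.3.19 of \cite{Lurie}). Both
apply a descent statement to the map from a d\'ecalage to the original object,
and obtain effectivity. We use that map in the opposite direction, from the
effectivity of $G$ to the descent statement for its actions. What we contribute
is this use of it, and the resulting proof of the classification theorem.

\section{Preliminaries}
\label{Preliminaries}

Limits, colimits and commutative diagrams are meant in the $\infty$-categorical
sense. From general $\infty$-category theory we use the pasting law for
pullbacks, the invariance of colimits under cofinal functors, and the fact that
the slice projection $\HH_{/B} \to \HH$ is the right fibration classifying
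$\HH(-,B)$.

\subsection{Groupoids and groups}

Let $\Delta_+$ be the category of ordinals $[n] = \{0 < \dots < n\}$ for
$n \geq -1$. An augmented simplicial object $A : \Delta_+^{\op} \to \HH$ is the
same as a cocone on a simplicial object, with tip $A_{-1}$. For a simplicial
object $A_\bullet$ we write $|A_\bullet|$ for its colimit and $A^+$ for its
colimiting cocone. Objects of $\HH$ are regarded as constant diagrams where
needed.

\begin{definition}
A simplicial object $A_\bullet$ is a \emph{groupoid object} if
$A_n \to A(S) \times_{A(\{s\})} A(S')$ is an equivalence whenever
$[n] = S \cup S'$ and $S \cap S' = \{s\}$. An \emph{$\infty$-group} $G$ is a
groupoid object $G_\bullet$ with $G_0 \simeq *$. Its \emph{delooping} is
$\BG := |G_\bullet|$, with base point $\pt : G_0 \to \BG$.
\end{definition}

This is the simplicial description of $\infty$-groups used in \cite{NSS}; one
also writes $G$ for $G_1$, so that $G_n \simeq G^{\times n}$. We denote the
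$\infty$-categories of groupoid objects and of $\infty$-groups by
$\mathrm{Grpd}(\HH)$ and $\mathrm{Grp}(\HH)$.

As in \cite{NSS}, an $\infty$-topos is a presentable $\infty$-category in which
coproducts are disjoint, colimits are preserved by pullback and groupoid objects
are effective. Fix an $\infty$-topos $\HH$ and an $\infty$-group $G$ in it.
Besides the existence of finite limits and simplicial colimits, we need only the
following instances of the last two axioms.
\begin{itemize}
\item[(U)] If $A : \Delta_+^{\op} \to \HH$ is a colimiting cocone, then so is
  $A \times_{A_{-1}} Y$ for every morphism $Y \to A_{-1}$.
\item[(E)] $G^+$ is the \v{C}ech nerve of $\pt$. That is, the vertex maps exhibit
  $G_n$ as the fiber product over $\BG$ of $n+1$ copies of $G_0$.
\end{itemize}

\subsection{D\'ecalage}

\begin{definition}
Let $T : \Delta_+ \to \Delta_+$ be the functor that adjoins a new top element,
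so that $T[n] = [n+1]$. The \emph{d\'ecalage} of $A : \Delta_+^{\op} \to \HH$ is
\[
  \Dec A := A \circ T^{\op}, \qquad (\Dec A)_n = A_{n+1} \quad (n \geq -1).
\]
The inclusions $[n] \subset [n+1]$ induce a morphism $d : \Dec A \to A$, natural
in $A$.
\end{definition}

In degree $n \geq 0$ the morphism $d$ is the last face map $d_{n+1}$, and in
degree $-1$ it is the augmentation $A_0 \to A_{-1}$. The legs
$A_{n+1} \to A_0$ of the cocone $\Dec A$ are the last vertex maps.

\begin{lemma}
\label{Shift}
For every $A : \Delta_+^{\op} \to \HH$, the cocone $\Dec A$ is colimiting.
\end{lemma}

This is Lemma 6.1.3.17 of \cite{Lurie}, and it holds in any $\infty$-category.
We include a proof.

\begin{proof}
Let $\Delta_\top \subset \Delta$ consist of the maps that preserve top elements.
The functor $T$ takes values in $\Delta_\top$, where $T[-1] = [0]$ is initial.
So the last vertex maps exhibit $A_0$ as the colimit of $A$ over
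$\Delta_\top^{\op}$, and $\Dec A$ is the restriction of this cocone along
$T^{\op} : \Delta^{\op} \to \Delta_\top^{\op}$.

A top-preserving map $[n+1] \to [m]$ is the same as a map $[n] \to [m]$ in
$\Delta$. Thus $T : \Delta \to \Delta_\top$ is left adjoint to the inclusion, and
$T^{\op}$ is a right adjoint. Right adjoints are cofinal, and restriction along a
cofinal functor preserves colimiting cocones (Theorem 4.1.3.1 and Proposition
4.1.1.8 of \cite{Lurie}).
\end{proof}

\section{Principal bundles}
\label{PrincipalBundles}

\subsection{Introduction and survey}

Suppose first that an ordinary group $G$ acts on a set $P$. The homotopy fiber
of the functor $P/\!/G \to */\!/G$ is the groupoid whose objects are pairs
$(p,g)$ and whose morphisms are of the form $(p,hg) \to (ph,g)$. The map
$(p,g) \mapsto pg$ is an equivalence from this groupoid to the set $P$. The
nerve of this groupoid is $[n] \mapsto P \times G^{\times(n+1)}$, which is the
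shifted nerve of $P/\!/G$.

Phrased in terms of the shift, the computation mentions no elements, and all of
its coherence data come from the functor $T$. It therefore carries over to
$\HH$. The table shows the role of each input.

\begin{center}
\begin{tabular}{l|l}
\textbf{input} & \textbf{use} \\
\hline\hline
effectivity of $G$ & the pullback of $P_\bullet$ along $\pt$ is $P_{\bullet+1}$ \\
\hline
Lemma \ref{Shift} & the colimit of $P_{\bullet+1}$ is $P$ \\
\hline
colimits are preserved by pullback & taking fibers commutes with quotients
\end{tabular}
\end{center}

\subsection{Definition and classification}

Write $v_0 : A_n \to A_0$ for the first vertex map of a simplicial object.

\begin{definition}
\label{Action}
A \emph{$G$-action} on $P \in \HH$ is a morphism of groupoid objects
$f : P_\bullet \to G_\bullet$ with $P_0 = P$, such that for all $n \geq 0$
\begin{equation}
  \label{A}
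  (v_0, f_n) : P_n \longrightarrow P_0 \times_{G_0} G_n
  \quad \text{is an equivalence.}
  \tag{A}
\end{equation}
The actions span a full sub-$\infty$-category
$\Act \subset \mathrm{Grpd}(\HH)_{/G_\bullet}$. The \emph{quotient} of an action
is $P/\!/G := |P_\bullet|$. The $\infty$-category of \emph{$G$-principal
$\infty$-bundles over $X$} is the homotopy fiber of the quotient functor,
\[
  \Bund(X) := \Act \times_{\HH} \{X\}.
\]
\end{definition}

\begin{remark}
These are Definitions 3.1 and 3.4 of \cite{NSS}. There one asks that $P_n$ be
$P \times G^{\times n}$, with the maps $f_n$ and $d_1 = v_0 : P_1 \to P_0$ the
projections. This gives \eqref{A} for $n = 1$. It gives \eqref{A} for all $n$ by
induction, since the Segal conditions yield
$P_{n+1} \simeq P_n \times_{P_0} P_1 \simeq P_n \times G$ and
$G_{n+1} \simeq G_n \times G$. Conversely, \eqref{A} supplies the required
identifications.
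\end{remark}

\begin{proposition}
\label{Fiber}
For every $G$-action $f : P_\bullet \to G_\bullet$, with quotient $X$, the square
\[
  \xymatrix{
    P_0 \ar[r]^{f_0} \ar[d] & G_0 \ar[d]^{\pt} \\
    X \ar[r]^{|f|} & \BG
  }
\]
is a pullback.
\end{proposition}

\begin{proof}
Extend $f$ to the colimiting cocones and form the diagram of augmented
simplicial objects
\[
  \xymatrix@C=3pc{
    \Dec P^+ \ar[r]^{\Dec f} \ar[d]_{d} & \Dec G^+ \ar[r] \ar[d]_{d}
      & G_0 \ar[d]^{\pt} \\
    P^+ \ar[r]^{f} & G^+ \ar[r] & \BG .
  }
\]
The left square is the naturality of $d$. The right square is the naturality of
the map $A \to A_{-1}$ from a cocone to its tip, applied to
$d : \Dec G^+ \to G^+$. In degree $-1$ the outer rectangle is the square in the
statement.

In each degree $n \geq 0$ both squares are pullbacks. For the right square this
says $G_{n+1} \simeq G_n \times_{\BG} G_0$, which is (E) with the last factor
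split off. For the left square it says
$P_{n+1} \simeq P_n \times_{G_n} G_{n+1}$. This follows by the pasting law from
\eqref{A} in degrees $n$ and $n+1$, since $v_0 \circ d_{n+1} = v_0$. Hence the
morphism
\[
  \theta : \Dec P^+ \longrightarrow P^+ \times_{\BG} G_0
\]
defined by the outer rectangle is an equivalence in all degrees $n \geq 0$.

The source of $\theta$ is a colimiting cocone by Lemma \ref{Shift}. Its target
is the pullback of $P^+$ along $X \times_{\BG} G_0 \to X$, so it is a colimiting
cocone by (U). Therefore $\theta$ is an equivalence in degree $-1$ as well.
\end{proof}

\begin{theorem}
\label{Classification}
The functor
\[
  Q : \Act \longrightarrow \HH_{/\BG}, \qquad
  (f : P_\bullet \to G_\bullet) \longmapsto (|f| : P/\!/G \to \BG)
\]
is an equivalence. For every $X \in \HH$ it induces an equivalence of
$\infty$-groupoids
\[
  \Bund(X) \;\simeq\; \HH(X,\BG),
\]
natural in $X$ and $G$. The bundle corresponding to $g : X \to \BG$ is the
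homotopy fiber of $g$, with the action $X \times_{\BG} G_\bullet \to G_\bullet$.
\end{theorem}

\begin{proof}
For $X \to \BG$ put $R(X) := (X \times_{\BG} G_\bullet \to G_\bullet)$. Its
source is a pullback of groupoid objects, hence a groupoid object. It satisfies
\eqref{A}, because
$X \times_{\BG} G_n \simeq (X \times_{\BG} G_0) \times_{G_0} G_n$ by the pasting
law. So $R$ is a functor $\HH_{/\BG} \to \Act$. The universal properties of the
colimit and of the pullback give natural transformations
$\varepsilon : QR \to \mathrm{id}$ and $\eta : \mathrm{id} \to RQ$, with
components
\[
  \varepsilon : |X \times_{\BG} G_\bullet| \longrightarrow X,
  \qquad
  \eta : P_\bullet \longrightarrow |P_\bullet| \times_{\BG} G_\bullet .
\]
The first is an equivalence by (U), applied to $G^+$. The second is an
equivalence in degree $0$ by Proposition \ref{Fiber}. It is a morphism of
actions, so \eqref{A} identifies $\eta_n$ with $\eta_0 \times_{G_0} G_n$, and
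$\eta$ is an equivalence in every degree. Thus $Q$ and $R$ are inverse
equivalences.

The composite of $Q$ with $\HH_{/\BG} \to \HH$ is the quotient functor. So $Q$
identifies the quotient functor with the right fibration classifying
$\HH(-,\BG)$. Taking homotopy fibers over $X$ shows that $\Bund(X)$ is an
$\infty$-groupoid, equivalent to $\HH(X,\BG)$ naturally in $X$. Restriction of
cocycles along $Y \to X$ corresponds to pullback of bundles, since
$R(Y) \simeq Y \times_X R(X)$.

Finally, the formulas for $Q$, $R$, $\varepsilon$ and $\eta$ are functorial in
$G$ too, and invertibility of $\varepsilon$ and $\eta$ is checked on objects. So
$Q$ is an equivalence, over $\HH \times \mathrm{Grp}(\HH)$, from the
$\infty$-category of all actions of all $\infty$-groups to the comma
$\infty$-category of triples $(X,\, G,\, X \to \BG)$. This is naturality in both
variables.
\end{proof}

\subsection{Consequences}

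The facts on which the local proof rests can now be read off from the theorem.

\begin{corollary}
\label{Consequences}
Let $P \to X$ be a $G$-principal $\infty$-bundle.
\begin{enumerate}
\item The action groupoid $P_\bullet$ is the \v{C}ech nerve of $P \to X$. In
  particular $P \to X$ is an effective epimorphism, and the shear map
  $P \times G \to P \times_X P$ is an equivalence.
\item The bundle becomes trivial after pullback along $P \to X$.
\end{enumerate}
Moreover, equivalence classes of $G$-principal $\infty$-bundles over $X$ are in
natural bijection with $H^1(X,G) := \pi_0 \HH(X,\BG)$.
\end{corollary}

\begin{proof}
We have $P^+ \simeq X \times_{\BG} G^+$, and a pullback of a \v{C}ech nerve is a
\v{C}ech nerve. Since $P^+$ is colimiting, this proves the first item. The
composite $P \to X \to \BG$ factors through $\pt$, which proves the second. The
last statement is Theorem \ref{Classification} on connected components.
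\end{proof}

\begin{remark}
The proof that $\eta$ is an equivalence never uses that $P_\bullet$ is a groupoid
object. So every morphism of simplicial objects $P_\bullet \to G_\bullet$
satisfying \eqref{A} is equivalent to one of the form $R(X)$, and its source is
automatically a groupoid object. This recovers a theorem of Bunk, proved in
Appendix A of \cite{Bunk}.
\end{remark}

\begin{remark}
For a fixed $G$, the proof works in any $\infty$-category with finite limits and
simplicial colimits in which (U) and (E) hold. Other groupoid objects need not be
effective. For instance, it applies to a discrete group in the $\infty$-category
of $1$-types. There the circle group is not effective, since its delooping is
$\tau_{\leq 1} K(\mathbb{Z},2) \simeq *$.

Nor does the proof use $G_0 \simeq *$. With \eqref{A} as written, it identifies
the actions of any groupoid object $G_\bullet$ satisfying (E) with the objects
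over $|G_\bullet|$. Descent along groupoid objects is known for all exact
$\infty$-categories, in which every groupoid object is effective
\cite{Stefanich}. Under (U), the argument above obtains it for one groupoid
object from the effectivity of that object alone.
\end{remark}

\end{document}
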